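\documentclass[10pt, reqno]{amsart}
\usepackage[a4paper, centering]{geometry}
\usepackage{amssymb, mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal G}
\newcommand{\uG}{\underline{\mathcal G}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bba}{\mathbf a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fl}{{\mathcal F\!\ell}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
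\newcommand{\ad}{\mathrm{ad}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\wt}{\widetilde}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\rpot}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Singularities of local models via attracting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fakhruddin, Haines, Louren\c{c}o and Richarz that seminormalized local models are Cohen--Macaulay, have the seminormalized admissible locus as special fiber, and are $F$-rational in equicharacteristic. No distinction is made between tame and wild groups, or between large and small primes.

The main point is that a fixed point of a $\Gm$-action which is attracting in the special fiber of an integral flat family deforms to the generic fiber. The proof uses neither nearby cycles, nor the coherence theorem, nor the normality theorem for affine Schubert varieties.
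\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $O$ be a complete discrete valuation ring with fraction field $K$ and perfect residue field $k$ of characteristic $p>0$. Consider a reductive $K$-group $G$, a parahoric $O$-model $\cG$, and a geometric conjugacy class $\mu$ of cocharacters with reflex field $E$. Closing up the Schubert variety of $\mu$ in a Beilinson--Drinfeld Grassmannian gives a flat projective $O_E$-scheme. Its seminormalization is the \emph{local model}. These schemes describe the singularities of Shimura varieties and of moduli of shtukas at parahoric level.

For tame groups, reducedness of the special fiber is due to Zhu \cite{Zhu14} and Pappas--Zhu \cite{PZ13}, and rests on Zhu's proof of the coherence conjecture of Pappas--Rapoport \cite{PR08}. Haines--Richarz \cite{HR23} added Cohen--Macaulayness for $p>2$. Fakhruddin, Haines, Louren\c{c}o and Richarz \cite{FHLR} then treated wild groups and $p=2$, apart from ramified odd unitary groups at $2$. They reduce to Zhu's theorem by lifting parahoric group schemes to characteristic $0$. We prove their two main theorems directly.

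\subsection{Main results}
The local models and the admissible locus are recalled in Section~\ref{sec:def}. A tilde denotes seminormalization. The first result is Theorem~\ref{thm:equi} below.

\begin{theorem}\label{thm:A}
Suppose that $K$ has characteristic $p$. Then $\wt M_{\cG,\mu}$ is Cohen--Macaulay and has $F$-rational, hence pseudo-rational, singularities. Its special fiber is reduced and equals $\wt A_{\cG,\mu}$.
\end{theorem}

This is \cite[Theorem 1.1]{FHLR} in its precise form \cite[Theorem 5.4]{FHLR}, where ``rational'' is spelled out as $F$-rational. We do not need the restriction made there at $p=2$.

In mixed characteristic the local model is defined in terms of a lift $\uG$ of $\cG$ to $O\pot t$, whose reduction $\cG'$ is a parahoric $k\pot t$-group. The second result is Theorem~\ref{thm:mixed} below, and is \cite[Theorems 1.2 and 5.14]{FHLR}.

\begin{theorem}\label{thm:B}
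Suppose that $K$ has characteristic $0$, and that $p>2$ or the relative root system of $G_{\breve K}$ is reduced. Then $\wt M_{\uG,\mu}$ is Cohen--Macaulay, and its special fiber is reduced and equals $\wt A_{\cG',\mu'}$. If the latter is irreducible, then $\wt M_{\uG,\mu}$ is pseudo-rational.
\end{theorem}

The hypothesis on $p$ serves only to ensure that $\uG$ is defined. From \cite{FHLR} we take the construction of the objects in Theorem~\ref{thm:B} and nothing else. We do not reprove the separate fact that seminormalization is superfluous when $p\nmid|\pi_1(G_{\mathrm{der}})|$.

\subsection{Methods}
Let $X$ be the normalization of the orbit closure over a splitting field, and let $X_s$ be its special fiber. A generic cocharacter $\chi$ of a maximal split torus acts on $X$. Every irreducible component of a fiber has a \emph{sink}, the fixed point to which its general point flows. By flatness, the only point of $X_s$ which is the sink of all the components containing it is the specialization of the sink of the generic fiber (Lemma~\ref{lem:deform}). On the other hand, every Iwahori orbit is contracted by some $\chi$. These two remarks show that $X_s$ is reduced and maps homeomorphically onto the admissible locus (Proposition~\ref{prop:top}).

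It remains to see that $X_s$ is seminormal. In equicharacteristic and at special level, $X_s$ is regular in codimension one and has $F$-regular normalization, which forces it to be normal (Lemma~\ref{lem:normal}). The other levels follow by functoriality. Mixed characteristic follows by comparing Hilbert polynomials.

Section~\ref{sec:F} contains the commutative algebra. Section~\ref{sec:schubert} proves what we need about Schubert varieties, including their Frobenius splitting. The theorems are proved in Section~\ref{sec:lm}.

\subsection{Relationship with earlier proofs}
The closest earlier work is that of Gleason--Louren\c{c}o \cite{GL24}. We owe to it the strategy of deducing reducedness from unibranchness and generic smoothness; the latter goes back to \cite{Ric16}. For tame groups in equicharacteristic, \cite[Section 2]{GL24} proves unibranchness with a contracting $\Gm$-action, following \cite{LLHLM23}. That action involves loop rotation, which is not available in general, and the general case is treated with Wakimoto filtrations on nearby cycles. In both cases the support of the special fiber is computed by nearby cycles, as in \cite{HR21}. Its scheme structure is then identified through the normality theorem for Schubert varieties \cite{Fal03, PR08, FHLR, Lou23}. He--Schremmer--Yu \cite{HSY26} prove Cohen--Macaulayness by shellability, starting from a description of the special fiber. The results of \cite{GL24, Lou23, CL25, HSY26} also reach the groups excluded in \cite{FHLR}.

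Here Proposition~\ref{prop:top} takes the place of both uses of nearby cycles, and Lemma~\ref{lem:normal} that of the normality theorem. Several other ideas are borrowed. The induction in Lemma~\ref{lem:theta} is an elementary variant of the inversion of adjunction of Cass--Louren\c{c}o \cite{CL25}. The choice of $\chi$ in Lemma~\ref{lem:sink} corresponds to the acute cones of Haines--Ng\^o \cite{HN02}, which also appear in \cite{HSY26}. Lemma~\ref{lem:normal} is in the spirit of Hironaka's lemma and of $F$-inversion of adjunction \cite{Das15}. Passing through a family with irreducible special fiber is an idea of \cite{Zhu14}, and the comparison of Hilbert polynomials is that of \cite{PZ13}. The last step, from the special fiber to the singularities of the total space, is the same as in \cite{FHLR}.

\section{Two lemmas on $F$-singularities}\label{sec:F}

\subsection{Review}
A finite morphism of reduced excellent schemes is \emph{subintegral} if it is bijective and induces isomorphisms on residue fields. The seminormalization $\wt Z\to Z$ is subintegral and factors through every subintegral $Y\to Z$. Thus a subintegral morphism with seminormal target is an isomorphism, and one with seminormal source is the seminormalization.

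We write $F$ for the Frobenius and $q=p^e$. A reduced $F$-finite ring $R$ is \emph{strongly $F$-regular} if, for every non-zero divisor $c$, the map $cF^e\colon R\to F^e_*R$ splits for some $e>0$. We use the following general results.

\begin{enumerate}
\item[(F1)] An $F$-split projective scheme over an algebraically closed field is seminormal, and its ample line bundles have no higher cohomology \cite[Proposition 1.2.5, Theorem 1.2.8]{BK05}.
\item[(F2)] Let $f\colon D\to Y$ be a morphism of projective varieties with $D$ smooth and $f_*\cO_D=\cO_Y$. If $\cO_D\to F^e_*\cO_D(B)$ splits for an ample effective divisor $B$, then $D$ and $Y$ are globally $F$-regular. In particular, the local rings of $Y$ are strongly $F$-regular \cite[Theorem 3.10]{Smi00}, \cite[Lemma 1.2]{LRPT06}.
\item[(F3)] For $F$-finite rings, being $F$-split and being strongly $F$-regular descend along faithfully flat maps. Strongly $F$-regular rings are $F$-rational, and excellent $F$-rational local rings are pseudo-rational \cite[Theorem 3.1]{HH89}, \cite[Theorem 3.1]{Smi97}.
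\item[(F4)] Let $R$ be an excellent normal local ring of mixed characteristic with a dualizing complex. If $R/\pi$ is an $F$-rational $\mathbb F_p$-algebra for some non-zero $\pi$ in the maximal ideal, then $R$ is pseudo-rational \cite[Theorem 3.8]{MS21}.
\end{enumerate}
Fact (F4) is used only for the last sentence of Theorem~\ref{thm:B}.

\subsection{Cartier divisors in normal schemes}
Let $(R,\fm)$ be a normal local domain, essentially of finite type over a power series ring in one variable over a perfect field of characteristic $p$. Let $0\neq\pi\in\fm$.

\begin{lemma}\label{lem:normal}
Suppose that $R/\pi$ is reduced and regular in codimension one, and that its normalization $R'$ is strongly $F$-regular. Then $R/\pi=R'$.
\end{lemma}

\begin{proof}
Suppose that $Q=R'/(R/\pi)$ is non-zero. After localizing at a minimal prime of its support, $Q$ has finite length and $\dim R\geq3$. Since $R'$ is normal, $H^1_\fm(R/\pi)=Q$ and $H^2_\fm(R/\pi)=H^2_\fm(R')$. As $H^1_\fm(R)=0$, we get an exact sequence
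\[
0\longrightarrow Q\longrightarrow H^2_\fm(R)\overset{\pi}{\longrightarrow}H^2_\fm(R)\overset{\rho}{\longrightarrow}H^2_\fm(R').
\]
By local duality, $H^2_\fm(R)$ has finite length, because $R$ is normal of dimension at least $3$. So it is killed by some $c\in\fm$ which is a non-zero divisor on $R'$. The map $\rho$ commutes with Frobenius, hence $cF^e\circ\rho=0$ for all $e$. But $cF^e$ is injective on $H^2_\fm(R')$ for some $e$, so $\rho=0$. Nakayama's lemma gives $H^2_\fm(R)=0$, and therefore $Q=0$, a contradiction.
\end{proof}

The next lemma is a special case of a result of Schwede--Singh \cite[Corollary A.4]{HMS14}, see also \cite{FW89}. We include the proof.

\begin{lemma}\label{lem:Frational}
If $R/\pi$ is $F$-split and $R[\pi^{-1}]$ is strongly $F$-regular, then $R$ is Cohen--Macaulay and $F$-rational.
\end{lemma}

\begin{proof}
Let $i$ be the depth of $R$, and put $H=H^i_\fm(R)\ne0$. The boundary map identifies $H^{i-1}_\fm(R/\pi)$ with the kernel of $\pi$ on $H$, and it carries $F^e$ to $\pi^{q-1}F^e$. So $\pi^{q-1}F^e$ is injective on this kernel, and hence on $H$.

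Suppose that $c\neq0$ and $\eta\in H$ satisfy $cF^e\eta=0$ for all $e\gg0$. By assumption, some $R$-linear map $F^{e_0}_*R\to R$ sends $c$ to a power $\pi^m$. Applying it gives $\pi^mF^e\eta=0$ for $e\gg0$, so $\eta=0$.

If $i<\dim R$, then local duality provides a non-zero $c$ killing $H$, and we would get $H=0$. Thus $R$ is Cohen--Macaulay. We have then shown that zero is tightly closed in $H^{\dim R}_\fm(R)$, which means that $R$ is $F$-rational.
\end{proof}

\section{Schubert varieties}\label{sec:schubert}
In this section $k$ is algebraically closed of characteristic $p$, and $G$ is any reductive group over $k\rpot t$. Fix a maximal split torus $S$ and an alcove $\bba$ in its apartment. Let $\cI$ be the Iwahori group scheme of $\bba$, and $\cG$ the parahoric group scheme of a facet in the closure of $\bba$. Put $I=L^+\cI$; it contains the split $k$-torus with the same cocharacters as $S$, which we also call $S$.

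Let $W\supset W_\af\supset W_\cG$ be the Iwahori--Weyl group, the affine Weyl group and the Weyl group of the facet. We regard $w\in W$ as a point of $\Fl_\cG=LG/L^+\cG$, with $I$-orbit $C_w$ and orbit closure $S_w$. Let $\Inv(w)$ be the set of affine roots which are positive on $\bba$ and negative on $w\bba$, and write $\dot\alpha$ for the gradient of $\alpha$.

We use the following basic facts, see \cite[Section 8]{PR08}, \cite{Ric13} and \cite[Section 3]{HR23}. Here $w$ is minimal in $wW_\cG$.
\begin{enumerate}
\item[(S1)] The $C_w$ stratify $\Fl_\cG$ according to the Bruhat order, and the orbit map $I\to C_w$ is surjective on tangent spaces. The cell $C_w$ is an affine space with linear $S$-action, whose weights are positive multiples of the $\dot\alpha$ for $\alpha\in\Inv(w)$.
\item[(S2)] The projection $\Fl_\cI\to\Fl_\cG$ is an \'etale locally trivial fibration in flag varieties.
\item[(S3)] Let $w=\tau s_1\cdots s_n$ be reduced with $\ell(\tau)=0$, and let $\cP_i$ be the parahoric attached to $s_i$. The Demazure variety $D=L^+\cP_1\times^I\dots\times^IL^+\cP_n/I$ is an iterated $\mathbb P^1$-bundle. The map $f\colon D\to S_w$ given by $(g_i)\mapsto\dot\tau g_1\cdots g_n$ is an isomorphism over $C_w$.
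\end{enumerate}

\subsection{Normalization}
The following is well known, compare \cite[Proposition 9.7]{PR08}.

\begin{lemma}\label{lem:subint}
The normalization of $S_w$ is subintegral over $S_w$. Hence it equals $\wt S_w$, and $f$ lifts to $f\colon D\to\wt S_w$ with $f_*\cO_D=\cO_{\wt S_w}$.
\end{lemma}

\begin{proof}
For a Schubert variety $S_v\subset\Fl_\cI$, the non-empty fibers of $S_v\to\Fl_\cG$ are connected. Indeed, if $y$ is minimal in $yW_\cG$, then the fiber over $y$ is a union of translated cells $\dot yC_x$ with $x\in W_\cG$, and all their closures contain $y$.

Let $D'$ be the Demazure variety of $\tau s_1\cdots s_{n-1}$. Then $D\to\Fl_\cI$ is a base change of $D'\to\Fl_{\cP_n}$. By induction on $n$, the fibers of $f$ are therefore connected, for every $\cG$. So the normalization $\Spec f_*\cO_D\to S_w$ is bijective. It is trivial on residue fields, since reduced subwords give sections of $f$ over all the cells.
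\end{proof}

\begin{remark}\label{rem:split}
For the affine Grassmannian of a split group, $D$, $f$ and these sections are defined over $\mathbb Z$, see \cite{Fal03}. The lemma then holds over every field, and $\wt S_w=\Spec f_*\cO_D$ commutes with field extensions.
\end{remark}

\subsection{Frobenius splitting}
After a translation we may assume $\tau=1$. The divisors $D_i=\{g_i\in I\}$ meet transversally in a single point $o$. Put
\[
\partial=D_1+\dots+D_n,\qquad \cN=\omega_D^{-1}(-\partial).
\]
The divisor $D_n$ is a section of the $\mathbb P^1$-bundle $D\to D'$, and the other $D_i$ are pulled back from $D'$. By induction, $D$ carries an ample effective divisor with support $\partial$.

\begin{lemma}\label{lem:N}
For $\cG=\cI$, there are an ample line bundle $\cH$ on $S_w$ and $r\geq1$ with $\cN^{r}\cong f^*\cH$.
\end{lemma}

\begin{proof}
Since $D$ is a tower of $\mathbb P^1$-bundles, a line bundle on $D$ is determined by its degrees on the curves $\bigcap_{j\neq i}D_j$. The $i$-th curve maps isomorphically to $S_{s_i}$, and $\cN$ has degree $1$ on it by adjunction. So we need an ample $\cH$ having the same degree on all the $S_{s_i}$.

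Let $s$ be one of the $s_i$. Consider the simple factor of $G_\ad$ to which $s$ belongs, and its maximal parahoric obtained by omitting $s$. The map from $\Fl_\cI$ to its flag variety contracts the lines $S_{s'}$ for all simple reflections $s'\neq s$, but not $S_s$. This gives a nef line bundle on $S_w$ with positive degree on $S_s$ and degree $0$ on the other lines. Now take a sufficiently divisible power of any ample line bundle, and tensor it with powers of these nef ones so as to equalize the degrees.
\end{proof}

We recall the criterion of Mehta--Ramanathan \cite[Section 1.3]{BK05}. The Cartier operator gives a map $\Phi\colon F^e_*\omega_D^{1-q}\to\cO_D$. Take coordinates at $o$ with $D_i=\{x_i=0\}$, and trivialize $\cN$ by the dual of $\bigwedge dx_i/x_i$. On sections of $\cN^{q-1}((q-1)\partial)=\omega_D^{1-q}$ we then have
\begin{equation}\label{eq:Phi}
\Phi\Big(\sum c_ax^a\Big)=\sum c_{qa}^{1/q}x^a.
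\end{equation}
Let $\sigma$ be a global section of $\omega_D^{1-q}$ whose Laurent expansion has constant term $c_0\neq0$. Then $\Phi(\sigma)$ is a non-zero constant. So if $\sigma$, as a section of $\omega_D^{1-q}$, vanishes along an effective divisor $\Delta$, then $\Phi(\sigma\cdot-)$ splits $\cO_D\to F^e_*\cO_D(\Delta)$ up to a scalar.

\begin{lemma}\label{lem:theta}
There is a section $\theta\in H^0(D,\cN)$ with $\theta(o)\neq0$.
\end{lemma}

\begin{proof}
We take $\cG=\cI$ and argue by induction on $n$, the case $n=0$ being trivial. By adjunction, $\cN|_{D_n}$ is the corresponding line bundle on $D'\cong D_n$. So it has a section $\theta'$ with $\theta'(o)\ne0$. It suffices to show that $H^1(D,\cN(-D_n))=0$.

The bundle $\cN$ is relatively ample over $D'$. Hence there is an effective divisor $B$, supported on $\partial-D_n$, such that $\cN(B)$ is ample. By Lemma~\ref{lem:N}, $B$ is $f$-ample. After replacing $B$ by a multiple, we have $R^1f_*\cN^a(B-D_n)=0$ for $0\leq a<r$. Serre vanishing for $\cH$ then gives
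\begin{equation}\label{eq:van}
H^1(D,\cN^j(B-D_n))=0\qquad\text{for all }j\gg0.
\end{equation}

Choose $q$ so large that \eqref{eq:van} holds for $j\geq q-1$ and that $2B\leq(q-1)(\partial-D_n)$. By \eqref{eq:van}, the section $\theta'^{\,q-1}$ extends to a section $\sigma$ of $\cN^{q-1}(B)$. Its constant term is $\theta'(o)^{q-1}\neq0$. As a section of $\omega_D^{1-q}$, it vanishes along $(q-1)\partial-B\geq(q-1)D_n+B$. So the map
\[
\cO_D\longrightarrow F^e_*\cO_D\big((q-1)D_n+B\big)
\]
splits. Tensoring with $\cN(-D_n)$ embeds $H^1(D,\cN(-D_n))$ in $H^1(D,\cN^q(B-D_n))$, which vanishes by \eqref{eq:van}.
\end{proof}

\begin{proposition}\label{prop:split}
The following properties hold:
\begin{enumerate}
\item The local rings of $\wt S_w$ are strongly $F$-regular, and nef line bundles on $D$ have no higher cohomology.
\item Let $\cG=\cI$, let $A\subset S_w$ be a union of Schubert varieties, and let $Z\subset\wt S_w$ be its reduced preimage. Then $Z$ is $F$-split and equals $\wt A$. Nef line bundles on $Z$ have no higher cohomology.
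\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be an ample effective divisor supported on $\partial$. For large $q$, the section $\theta^{q-1}$ splits $\cO_D\to F^e_*\cO_D(B)$, so (F2) applies. If $\cL$ is nef, then $H^i(D,\cL)$ embeds in $H^i(D,\cL^q(B))$, which is zero for $i>0$ by (F1). This proves (1).

For (2), note that $Z$ is the image of a reduced union $Y$ of intersections of the $D_i$. The ideal sheaves satisfy $\mathscr I_Z=f_*\mathscr I_Y$. For $q>r$, consider
\[
\psi=\Phi(\theta^{q-1-r}\cdot-)\colon F^e_*\cN^r\longrightarrow\cO_D .
\]
By \eqref{eq:Phi}, it maps $\mathscr I_{D_i}\cN^r$ into $\mathscr I_{D_i}$, and hence $\mathscr I_Y\cN^r$ into $\mathscr I_Y$. It sends $\theta^r\in H^0(\wt S_w,\cH)$ to a non-zero constant. Pushing forward along $f$ and restricting to $Z$, we see that the map $\cO_Z\to F^e_*(\cH|_Z)$ with $1\mapsto\theta^r$ splits.

In particular $Z$ is $F$-split, hence seminormal. It is subintegral over $A$ by Lemma~\ref{lem:subint}, so $Z=\wt A$. Finally, $H^i(Z,\cL)$ embeds in $H^i(Z,\cL^q\otimes\cH)$, which is zero for $i>0$ and $\cL$ nef.
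\end{proof}

\subsection{Sinks}
Let $Z$ be a variety with a $\Gm$-action having finitely many fixed points. Suppose given a finite equivariant map from $Z$ to the projective space of lines in a representation $V=\bigoplus V_j$. A fixed point maps to some $\mathbb P(V_j)$, and we call $j$ its \emph{height}.

Let $j$ be minimal such that the $V_j$-coordinates do not all vanish on $Z$. The open set where one of them is non-zero is covered by spectra of non-negatively graded rings. On this set, $\xi\mapsto\lim_{c\to0}c\cdot\xi$ is thus a morphism to the fixed locus, and so is constant. We call its value the \emph{sink} of $Z$. It is the limit of a general point, and it is the unique fixed point of minimal height.

A cocharacter $\chi$ of $S$ is \emph{regular} if it pairs non-trivially with all roots. By (S1), it then has finitely many fixed points on each Schubert variety.

\begin{lemma}\label{lem:sink}
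For each $w\in W$ there is a regular $\chi$ with the following property. If a Schubert variety $S_v\subset\Fl_\cG$ contains $w$ and has sink $y$, then $S_y$ contains $w$. In particular, $w$ is the sink of $S_w$.
\end{lemma}

\begin{proof}
Surjective equivariant maps preserve sinks. So after taking $w$ minimal in $wW_\cG$, we may assume $\cG=\cI$. Fix $a\in\bba$. The gradients of the elements of $\Inv(w)$ are all positive on the vector $a-wa$. Hence they are all positive on some regular $\chi$.

Let $w\leq v$, and let $u\in W$ be the translation by $-m\chi$ with $m\gg0$, represented by a point $\dot u$ of $S(k\rpot t)$. We note two properties of $u$.
\begin{enumerate}
\item[(a)] We have $\ell(uw)=\ell(u)+\ell(w)$, because the elements of $\Inv(w)$ are positive on $u^{-1}\bba=\bba+m\chi$.
\item[(b)] For every $y\leq v$, the cell $C_{uy}$ is contracted by $\chi$ to $uy$. Indeed, $\alpha\in\Inv(uy)$ implies $m\langle\dot\alpha,\chi\rangle>\langle\dot\alpha,ya-a\rangle$, which forces $\langle\dot\alpha,\chi\rangle>0$ as $m$ is large.
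\end{enumerate}
The set $\{uv' \mid v'\leq v\}$ has a greatest element $uy$, the Demazure product of $u$ and $v$ \cite[Lemma 1]{He09}. Thus $\dot uS_v\subset S_{uy}$, and $\dot uS_v$ meets the open cell $C_{uy}$. By (b), the sink of $\dot uS_v$ is $uy$. As $\dot u$ commutes with $\chi$, the sink of $S_v$ is $y$.

Now $uw\leq uy$. For a simple reflection $s$, the lifting property shows that $x<sx\leq sx'$ implies $x\leq x'$. By (a), we can therefore cancel $u$ one letter at a time, and we obtain $w\leq y$.
\end{proof}

\subsection{The adjoint line bundle}
Let $\cL_\ad$ be the pullback of the ample determinant line bundle along $\ad\colon\Fl_\cG\to\Gr_{\GL(\Lie\cG)}$.

\begin{lemma}\label{lem:ad}
The map $\ad$ is finite on each Schubert variety.
\end{lemma}

\begin{proof}
We show that it is injective on the $k$-points of each connected component. By homogeneity and the Bruhat decomposition, it suffices to see that an element $w\in W_\af$ preserving the lattice $\Lie\cG$ lies in $W_\cG$. For such $w$, the image of $\Lie\cI$ lies in $\mathrm{Ad}(\dot w)\Lie\cG$, so the orbit map $I\to C_w$ has zero differential. By (S1), $C_w$ is a point.
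\end{proof}

\section{Local models}\label{sec:lm}
We return to the notation of the introduction. Let $\pi$ be a uniformizer of $O$, and $\breve O$ the completed strict henselization, with fraction field $\breve K$ and residue field $\bar k$.

\subsection{Definitions}\label{sec:def}
In both characteristics one starts from a smooth affine $O\pot t$-group $\uG$ with connected fibers. It specializes to $\cG$ at $t=\pi$, and modulo $\pi$ to a parahoric model $\cG'$ of a reductive $k\rpot t$-group $G'$.

If $O=k\pot\pi$, then $\uG$ is the base change of $\cG$ along $\pi\mapsto t$, and $\cG'=\cG$. If $K$ has characteristic $0$, then $G$ is taken to be adjoint and quasi-split, and $\uG$ is the lift defined in \cite[Sections 2.2 and 5.2]{FHLR}. For non-adjoint $G$, the local model is by definition a base change of that of $G_\ad$ along a finite extension. Our statements will cover such base changes.

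Put $z=t-\pi$. The Beilinson--Drinfeld Grassmannian $\Gr_{\uG}$ is the quotient of $R\mapsto\uG(R\rpot z)$ by the group $L^+\uG\colon R\mapsto\uG(R\pot z)$, on $O$-algebras $R$. We use the following features of the construction, see \cite[Section 2]{Ric16} and \cite[Sections 2.2 and 5.2]{FHLR}.
\begin{enumerate}
\item[(G1)] $\Gr_{\uG}$ is ind-projective over $O$. Equivariantly, its generic fiber is the affine Grassmannian $\Gr_G$ and its special fiber is $\Fl_{\cG'}$.
\item[(G2)] Over $\breve O\pot t$ there is a split torus $\underline S\subset\uG$ which specializes to maximal split tori of $G$ and $G'$, whose apartments contain the given facets. Let $T$ and $T'$ be their centralizers. The absolute root data of $(G,T)$ and $(G',T')$ are identified, and $\mu$ corresponds to a class $\mu'$.
\item[(G3)] For $\lambda\in X_*(T)$, the point $z^\lambda$ of $\Gr_G$ specializes to the point $\bar\lambda(t)$ of $\Fl_{\cG'}$, where $\bar\lambda$ is the class of $\lambda$ in the inertia coinvariants of $X_*(T')$.
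\end{enumerate}
Property (G3) is a statement about tori \cite[Lemma 2.21]{Ric16}. It reduces to induced tori: by functoriality in equicharacteristic, and because the lift of $T$ is induced in mixed characteristic. For $\Res_{\breve O\pot u/\breve O\pot t}\Gm$, the standard basis of $X_*(T)$ is indexed by the conjugates $\varpi$ of a uniformizer. The corresponding point $z^\lambda$ is represented by $u-\varpi$, which specializes to $u$.

\begin{definition}
Let $M=M_{\uG,\mu}\subset\Gr_{\uG}\otimes O_E$ be the reduced closure of the Schubert variety $S_{G,\mu}\subset\Gr_G\otimes E$. The \emph{local model} is its seminormalization $\wt M$. The \emph{admissible locus} $A=A_{\cG',\mu'}$ is the reduced closed subscheme of $\Fl_{\cG'}\otimes k_E$ which over $\bar k$ is the union of the closures of the $L^+\cG'$-orbits of the $\bar\lambda(t)$, for $\lambda\in X_*(T)$ in the class $\mu$. In equicharacteristic we write $M_{\cG,\mu}$ and $A_{\cG,\mu}$.
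\end{definition}

\subsection{The special fiber up to homeomorphism}
This subsection applies in both characteristics. Fix a finite separable extension $K_1$ of $\breve E$ which splits $G$, with ring of integers $O_1$ and uniformizer $\pi_1$. Let $X$ be the normalization of the integral scheme $M_{O_1}$, and let $X_\eta$ and $X_s$ be its fibers. They have pure dimension $d=\dim S_{G,\mu}$. Let
\[
\nu\colon X_s\longrightarrow\Fl_{\cG'}\otimes\bar k
\]
be the natural finite map. We use the notation of Section~\ref{sec:schubert} for $\cG'$ over $\bar k$.

The group $L^+\uG$ acts on $M_{O_1}$ through a smooth quotient $J$ of finite type with connected fibers. The action lifts to $X$, since $J\times_{O_1} X$ is normal. In particular, the irreducible components of $X_s$ are $I$-stable. By Lemma~\ref{lem:ad} and properness, the adjoint representation of $\uG$ and the Pl\"ucker embedding give a finite equivariant map $X\to\mathbb P(V)$ over $O_1$. The pullback of $\cO(1)$ is again denoted by $\cL_\ad$.

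Let $\chi$ be a regular cocharacter of $\underline S$. It acts on $X$ with finitely many fixed points in each fiber. Let $\lambda_\chi$ be the representative of $\mu$ in the closed Weyl chamber containing $\chi$. The point $z^{\lambda_\chi}$ lies in the open orbit of $S_{G,\mu}$, and its tangent weights are the roots which are positive on $\lambda_\chi$. So it is the sink of $X_\eta$. It extends to a section of $X$ over $O_1$, whose closed point we call $x_\chi$. By (G3), $\nu(x_\chi)=\bar\lambda_\chi(t)$.

\begin{lemma}\label{lem:deform}
Suppose that $y\in X_s$ is the sink of every irreducible component of $X_s$ containing it. Then $y=x_\chi$.
\end{lemma}

\begin{proof}
Inverting a homogeneous coordinate on $\mathbb P(V)$, we find a stable affine neighborhood $\Spec R$ of $y$ in $X$. Grade the domain $R$ so that $h(c\cdot\xi)=c^jh(\xi)$ for $h\in R_j$. After inverting a homogeneous element which does not vanish at $y$, we may assume that $\Spec R$ meets only those components of $X_s$ which contain $y$.

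A homogeneous element of negative degree vanishes at every point which flows to $y$. It is therefore nilpotent in $R/\pi_1$. Since $R$ is finitely generated, $(R/\pi_1)_j=0$ for $j\ll0$. For such $j$ we get $R_j=\pi_1R_j$, so $R_j=0$ by Krull's intersection theorem. As $R$ is a domain, it follows that $R_j=0$ for all $j<0$.

Hence the fixed locus of $\Spec R$ is $\Spec R_0$, which is integral, is flat over $O_1$, and contains $y$. Its generic fiber is a single point, and all of $\Spec R[\pi_1^{-1}]$ flows to this point. So it is the sink of $X_\eta$, and $y$ is its specialization.
\end{proof}

\begin{proposition}\label{prop:top}
The scheme $X_s$ is reduced, and $\nu$ is a subintegral map onto $A_{\bar k}$. Each irreducible component of $A_{\bar k}$ is of the form $S_v$ with $v=\bar\lambda_\chi(t)$ for some regular $\chi$. Near such a point $v$, the scheme $M_{O_1}$ is smooth over $O_1$ and $X\to M_{O_1}$ is an isomorphism.
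\end{proposition}

\begin{proof}
\emph{Step 1: the components.} Let $Z$ be an irreducible component of $X_s$. Its image is a Schubert variety $S_v$ of dimension $d$. Choose $\chi$ for $v$ as in Lemma~\ref{lem:sink}, and let $\tilde v$ be the sink of $Z$. It lies over the sink $v$ of $S_v$. It is the only point of $Z$ over $v$, since all such points are fixed and have the same height.

The orbit $I\tilde v$ maps onto $C_v$, so it is dense in $Z$. Thus $\tilde v$ lies on no other component, and Lemma~\ref{lem:deform} gives $\tilde v=x_\chi$. It follows that $v=\bar\lambda_\chi(t)$, and so $\nu(X_s)\subset A_{\bar k}$. The opposite inclusion holds by (G3) and equivariance.

\emph{Step 2: reducedness.} Consider the orbit map $J\to X\to M_{O_1}$ of the section through $\tilde v$. By (S1), its differential at $1\in J(\bar k)$ has rank at least $d$ on the special fiber. So there is a locally closed subscheme $U\subset J$ through this point, smooth of relative dimension $d$ over $O_1$, for which the composite
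\[
\widehat\cO_{M_{O_1},v}\longrightarrow\widehat\cO_{X,\tilde v}\longrightarrow\widehat\cO_{U,1}
\]
is surjective. The middle ring is a domain of dimension $d+1$, since $X$ is normal and excellent. Hence the second map is bijective and the first is surjective. In other words, $X$ is smooth over $O_1$ at $\tilde v$, and $X\to M_{O_1}$ is unramified there.

Thus $X_s$ is generically reduced. As a Cartier divisor in a normal scheme, it is reduced. Moreover $Z\to S_v$ is birational, because it is unramified at the only point over $v$. By Lemma~\ref{lem:subint}, the map $Z\to S_v$ is subintegral.

\emph{Step 3: injectivity.} By equivariance, it suffices to show that a point $w\in W/W_{\cG'}$ of $A_{\bar k}$ has only one preimage. Choose $\chi$ for $w$ as in Lemma~\ref{lem:sink}, and let $\tilde w$ be any preimage. Among the fixed points lying on the components of $X_s$ through $\tilde w$, choose one of minimal height. Call it $\tilde y$, and put $y=\nu(\tilde y)$. Then $\tilde y$ is the sink of every component which contains both $\tilde w$ and $\tilde y$. Let $Z$ be such a component.

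The Schubert variety $\nu(Z)$ contains $w$ and has sink $y$. By Lemma~\ref{lem:sink}, $w$ lies in $S_y=\nu(\overline{I\tilde y})$. Since $\nu$ is injective on $Z$, we get $\tilde w\in\overline{I\tilde y}$. Therefore every component through $\tilde y$ also contains $\tilde w$, and so has sink $\tilde y$. Lemma~\ref{lem:deform} now gives $\tilde y=x_\chi$, that is,
\[
\tilde w\in\overline{Ix_\chi}.
\]
This irreducible set does not depend on $\tilde w$, and $\nu$ is injective on it by Step 2. So $\tilde w$ is unique.

We conclude that $\nu$ is bijective onto $A_{\bar k}$. It is trivial on residue fields because this holds on each component. Finally, the finite birational map $X\to M_{O_1}$ is unramified at the only point over the point $v$ of Step 1, so it is an isomorphism near $v$.
\end{proof}

\begin{corollary}\label{cor:descent}
The local model $\wt M$ is normal, and $\wt M\otimes_{O_E}O_1=X$. If $X_s$ is seminormal, then the special fiber of $\wt M$ is $\wt A$.
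\end{corollary}

\begin{proof}
Let $M^{\mathrm n}$ be the normalization of $M$. The generic fiber of $M^{\mathrm n}_{O_1}$ is normal, as $K_1/E$ is separable. Its special fiber has no embedded points, being a base change of that of $M^{\mathrm n}$. The maps $X\to M^{\mathrm n}_{O_1}\to M_{O_1}$ are finite and birational, so this special fiber is generically smooth by Proposition~\ref{prop:top}, and hence reduced. By Serre's criterion, $M^{\mathrm n}_{O_1}$ is normal, so it equals $X$.

The map $X\to M_{O_1}$ is subintegral, by Proposition~\ref{prop:top} on the special fiber and by Remark~\ref{rem:split} on the generic fiber. This property descends along the separable extensions $\bar k/k_E$ and $K_1/E$. So $M^{\mathrm n}=\wt M$. The last assertion follows from Proposition~\ref{prop:top}, since seminormalization commutes with the extension $\bar k/k_E$.
\end{proof}

\subsection{Equicharacteristic}
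Assume that $K$ has characteristic $p$.

\begin{proposition}\label{prop:Fsplit}
The scheme $X_s$ is $F$-split, and hence equals $\wt A_{\bar k}$.
\end{proposition}

\begin{proof}
We may assume $O=\breve O$. We record the level by a subscript, and treat three cases in turn.

\emph{Special level.} Let $\cG$ be special. The $\lambda_\chi$ are conjugate under the relative Weyl group, which has representatives in $\cG(O)$. So the points $\bar\lambda_\chi(t)$ lie in a single $L^+\cG$-orbit $C$. By Proposition~\ref{prop:top} and equivariance, $A=\overline C$ is a Schubert variety $S_v$, and $\nu$ is an isomorphism over $C$.

Every $L^+\cG$-orbit in $\Fl_\cG$ contains a translation, and its dimension is the length of that translation \cite{Ric13}. Translations in $W_\af$ have even length, as their linear part has determinant $1$. Hence $A\setminus C$ has codimension at least $2$, and $X_s$ is regular in codimension one. The normalization of $X_s$ is $\wt S_v$. By Proposition~\ref{prop:split}(1) and Lemma~\ref{lem:normal}, we get $X_s=\wt S_v$.

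\emph{Iwahori level.} Let $\cG=\cI$, and let $\cG_0$ be the parahoric of a special vertex of $\bba$. The map $\Gr_{\underline\cI}\to\Gr_{\uG_0}$ is an isomorphism on generic fibers, so it induces $X_\cI\to X_{\cG_0}$. We obtain a map over $\Fl_\cI$,
\[
X_{\cI,s}\longrightarrow X_{\cG_0,s}\times_{\Fl_{\cG_0}}\Fl_\cI .
\]
By the first case and (S2), the target is the normalization $\wt S_w$ of a Schubert variety in $\Fl_\cI$. Since $X_{\cI,s}$ is reduced, the map factors through the reduced preimage $Z$ of $A_\cI$. Both $X_{\cI,s}$ and $Z$ are subintegral over $A_\cI$, and $Z$ is seminormal by Proposition~\ref{prop:split}(2). So $X_{\cI,s}=Z$. This scheme is $F$-split, and its nef line bundles have no higher cohomology.

\emph{General level.} Consider the birational map $g\colon X_\cI\to X_\cG$, and an ample line bundle $\cL$ on $X_\cG$. By the second case and Nakayama's lemma, $H^1(X_\cI,g^*\cL^m)=0$ for all $m\geq0$. So $R^1g_*\cO_{X_\cI}=0$. Since $g_*\cO_{X_\cI}=\cO_{X_\cG}$ by normality, we get $g_*\cO_{X_{\cI,s}}=\cO_{X_{\cG,s}}$. The splitting of $X_{\cI,s}$ therefore pushes forward to $X_{\cG,s}$.

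The last assertion follows from (F1) and Proposition~\ref{prop:top}.
\end{proof}

\begin{theorem}\label{thm:equi}
The local model $\wt M_{\cG,\mu}$ is Cohen--Macaulay, $F$-rational and pseudo-rational. Its special fiber is reduced and equals $\wt A_{\cG,\mu}$.
\end{theorem}

\begin{proof}
The special fiber is identified by Proposition~\ref{prop:Fsplit} and Corollary~\ref{cor:descent}. Its local rings are $F$-split by (F3). The geometric generic fiber is a normalized Schubert variety over $\bar E$, see Remark~\ref{rem:split}. So the generic fiber is strongly $F$-regular, by Proposition~\ref{prop:split}(1) and (F3). Now apply Lemma~\ref{lem:Frational} at the points of the special fiber, and conclude by (F3).
\end{proof}

\subsection{Mixed characteristic}
Assume that $K$ has characteristic $0$. Let $X'$ be the equicharacteristic analogue of $X$ attached to $(\cG',\mu')$. The generic fibers of $X$ and $X'$ are normalized Schubert varieties for the same split group and the same coweight, by (G2).

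\begin{lemma}\label{lem:hilb}
The Hilbert polynomials of $\cL_\ad$ on $X_\eta$ and on $X'_\eta$ agree. Moreover, $X_\eta$ has rational singularities.
\end{lemma}

\begin{proof}
The Demazure variety $D$ and the line bundle $f^*\cL_\ad$ are defined over $\mathbb Z$, see Remark~\ref{rem:split}. For $m\geq0$, the higher cohomology of $f^*\cL_\ad^m$ vanishes in characteristic $p$ by Proposition~\ref{prop:split}(1). By semicontinuity, it vanishes in characteristic $0$ too, and the dimensions of $H^0(D,f^*\cL_\ad^m)$ in the two characteristics are equal. By Lemma~\ref{lem:subint}, these are the dimensions of $H^0(X'_\eta,\cL_\ad^m)$ and $H^0(X_\eta,\cL_\ad^m)$. Since $\cL_\ad$ is ample, the vanishing also gives $R^if_*\cO_D=0$ for $i>0$.
\end{proof}

\begin{theorem}\label{thm:mixed}
The local model $\wt M_{\uG,\mu}$ is Cohen--Macaulay, and its special fiber is reduced and equals $\wt A_{\cG',\mu'}$. If the latter is irreducible, then $\wt M_{\uG,\mu}$ is pseudo-rational. The same holds after base change to the ring of integers of any finite extension of $E$.
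\end{theorem}

\begin{proof}
By Propositions~\ref{prop:top} and~\ref{prop:Fsplit}, there is a subintegral map $X'_s=\wt A_{\bar k}\to X_s$ over $\Fl_{\cG'}$. So $\cO_{X_s}$ is a subsheaf of the direct image of $\cO_{X'_s}$. By flatness and Lemma~\ref{lem:hilb}, the two sheaves have the same Hilbert polynomial for the ample line bundle $\cL_\ad$. Hence $X_s=\wt A_{\bar k}$, and Corollary~\ref{cor:descent} identifies the special fiber.

By Theorem~\ref{thm:equi} for $(\cG',\mu')$, the scheme $\wt A_{\bar k}$ is a Cartier divisor in a Cohen--Macaulay scheme, so it is Cohen--Macaulay. As $\wt M$ is flat and proper over $O_E$, it is Cohen--Macaulay as well.

Suppose that $\wt A$ is irreducible. Then so is $\wt A_{\bar k}$. Indeed, the geometric components are the orbit closures of the points $\bar\lambda_\chi(t)$ \cite[Theorem 4.2]{Hai18}, and one of them is defined over $k_E$ because $G$ is quasi-split. Thus $\wt A_{\bar k}$ is a normalized Schubert variety, and $\wt A$ is $F$-rational by Proposition~\ref{prop:split}(1) and (F3). By (F4), $\wt M$ is pseudo-rational along its special fiber. Its generic fiber has rational singularities in characteristic $0$ by Lemma~\ref{lem:hilb}, and such singularities are pseudo-rational \cite{LT81}.

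For a finite extension $E'/E$, choose $K_1$ to contain $E'$. Then $\wt M\otimes O_{E'}$ becomes $X$ over $O_1$, so it is normal, and the same arguments apply to it.
\end{proof}

\end{document}
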